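\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bn}{\mathbf n}
\newcommand{\wt}{\widetilde}

\title{Standardness of the filtrations\\ of random matrices and tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which rotation-invariant families of infinite random tensors have a standard filtration: they are the equivariant functions of Gaussian vectors and Gaussian matrices. In particular, a trivial tail implies standardness for every invariant family of random matrices, whereas a Gaussian tensor of order three is not standard. For tensors of any order, we also find the critical rate at which times must be skipped to restore standardness.
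\end{abstract}

{\bf Keywords:} Standardness of filtrations; rotatable arrays; corners of random matrices; iterated Kantorovich pseudometrics.

{\bf MSC classification:} 60G09, 60G05, 60B20, 37A20.

\tableofcontents

\section{Introduction}

A filtration in discrete negative time can start from nothing in two senses. It is \emph{Kolmogorovian} when its tail $\sigma$-field is trivial, and \emph{standard} when it can be driven by independent random variables. Vershik discovered that the second property is strictly stronger \cite{Ver95,Ver17}. He later proposed it as a guide to the invariant measures of inductive limits of groups and of graded graphs \cite{Ver13}. In this direction, Janvresse, Laurent and de la Rue \cite{JLR} proved that the two properties coincide for monotonic Markov processes, and obtained standardness for the Pascal and Euler graphs. Gerstenberg \cite{Ger}, extending work of Laurent, proved that they also coincide for erased-word processes.

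The Pascal filtration consists of the events of a Bernoulli sequence that are invariant under permutations of the first $n$ coordinates. We treat the other classical family of invariant measures: infinite random matrices and tensors that are invariant under rotations \cite{Pic,OV,Kal88,Kal95}. The filtration of $O(n)$-invariant events describes what is seen when a family of multilinear forms is restricted, again and again, to a uniformly chosen hyperplane. One Hermitian matrix gives in this way a walk on the continuous Gelfand--Tsetlin graph \cite{VP}. With several matrices there is no joint spectrum and no evident order, so the method of \cite{JLR} is unavailable. There is no limit shape either: a volume count shows that two independent pairs of large Gaussian matrices are far from being simultaneously conjugate. To our knowledge, standardness had not been decided for two Gaussian matrices, or for any Gaussian tensor of order at least three.

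Our main result, Theorem~\ref{thm:main}, decides it for every rotation-invariant law. The filtration is standard exactly when the law can be built equivariantly from Gaussian vectors and matrices. Hence Kolmogorovian implies standard for any countable family of matrices, however they depend on each other, and this fails from order three on. Theorem~\ref{thm:lacunary} treats the filtration sampled at times $n_1<n_2<\cdots$. For a Gaussian tensor of order $r$, the answer is governed, up to a logarithmic factor, by the series
\[
\sum_j \frac{n_j(n_{j+1}-n_j)}{n_j^{\,r}} .
\]
Its terms compare the dimension of a Grassmannian with that of a space of tensors. It is a continuous counterpart of the series that governs split-word filtrations \cite{Ver95,Cei}.

The proof of standardness is infinitesimal (Section~\ref{sec:criteria}). We join two independent Gaussian samples by a quarter circle, as in the Maurey--Pisier argument \cite{Pis} and in Popa's malleable deformations \cite{Popa}. It then suffices to couple two infinitely close points of this circle, which is a linear problem. We solve it with small rotations of the space spread over many scales, whose intended effects add up and whose side effects are orthogonal. Rotations were used for another coupling problem by Kendall \cite{Ken}. The proof of non-standardness is an information estimate, in the spirit of Vershik's entropy of filtrations.

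Section~\ref{sec:matrices} draws consequences for the classical matrix ensembles and the Gelfand--Tsetlin graph. Section~\ref{sec:finite} shows that the result for matrices depends on the ground field: over $\mathbb F_2$, the same restriction procedure gives a non-standard adic filtration.

\subsection{Standardness}

All $\sigma$-fields are complete and essentially separable. A filtration $\FF=(\FF_{-n})_{n\ge0}$ is \emph{immersed} in a larger filtration $\mathcal G$ if every $\FF$-martingale is a $\mathcal G$-martingale. It has \emph{product type} if a sequence of independent variables generates it.

\begin{definition}
A filtration is \emph{standard} if some isomorphic copy of it is immersed in a filtration of product type.
\end{definition}

A standard filtration is Kolmogorovian. Standardness passes to immersed filtrations and to subsequences of times.

\subsection{Rotatable arrays and their filtrations}

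A \emph{tensor of order} $d$ is a family of real numbers $T=(T_\alpha)_{\alpha\in\N^d}$, where $\N=\{1,2,\dots\}$. We view it as a $d$-linear form on finitely supported vectors, and call its $d$ arguments its \emph{legs}. The group $O(\infty)=\bigcup_n O(n)$ acts by
\[
(gT)(v_1,\dots,v_d)=T(g^{-1}v_1,\dots,g^{-1}v_d).
\]
An \emph{array} is a finite or countable family $x=(x^1,x^2,\dots)$ of tensors of positive orders. Its \emph{order} is the supremum of these orders. Its \emph{$n$-corner} consists of the entries whose indices all lie in $[n]=\{1,\dots,n\}$. The group $O(n)$ acts isometrically on the $n$-corner of each tensor.

\begin{definition}
A random array $X$ is \emph{rotatable} if $gX$ has the law of $X$ for every $g\in O(\infty)$. Its \emph{filtration} is given by
\[
\FF_{-n}=\sigma\bigl(\{X\in E\}: E \text{ Borel and $O(n)$-invariant}\bigr),\qquad n\ge0 .
\]
We call $X$ \emph{ergodic} if $\FF$ is Kolmogorovian. For a sequence $\bn$ of integers $0=n_0<n_1<\cdots$, we write $\FF^{\bn}=(\FF_{-n_j})_{j\ge0}$.
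\end{definition}

Conditional expectations are Haar averages:
\begin{equation}\label{eq:haar}
\EE[\varphi(X)\mid\FF_{-n}]=\int_{O(n)}\varphi(gX)\,dg .
\end{equation}
We call $X$ a \emph{factor} of a rotatable array $G$ if it has the law of $f(G)$, where $f$ is Borel and $f(gG)=gf(G)$ a.s.\ for each $g$. By \eqref{eq:haar} and Fubini's theorem, the filtration of $f(G)$ is immersed in that of $G$. So standardness along any given sequence $\bn$ passes to factors.

A tensor or a corner is \emph{standard Gaussian} if its entries are independent $\mathcal N(0,1)$ variables. A \emph{Gaussian system} is an array of independent standard Gaussian tensors. It is rotatable.

\section{Standardness for the filtration of a rotatable array}\label{sec:criteria}

We recall Vershik's criterion in the present setting, then give the infinitesimal form that we use for Gaussian systems. A sequence $\bn$ is fixed throughout this section.

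\subsection{Iterated Kantorovich pseudometrics and coupled descents}

Let $x[k]$ be the finite vector formed by the $k$-corners of the first $k$ tensors of $x$. Let $d_k(x,x')$ be the sum of $|\arctan x^\nu_\alpha-\arctan x'^{\,\nu}_\alpha|$ over these entries. Put $\rho^k_0=d_k$ and
\[
\rho^k_j(x,x')=\inf\EE\bigl[\rho^k_{j-1}(hx,h'x')\bigr],
\]
where the infimum runs over all couplings $(h,h')$ of two Haar elements of $O(n_j)$. Each $\rho^k_j$ is a bounded continuous pseudometric that involves only the first $k$ tensors.

By \eqref{eq:haar}, these are the iterated Kantorovich pseudometrics of the variable $\arctan X[k]$ in $\FF^{\bn}$. These variables take values in compact cubes, and their $\sigma$-fields increase to $\FF_0$. Vershik's criterion (\cite{Ver95,ES,Lau10}; see also \cite[Section~2.2]{JLR}) therefore reads as follows.

\begin{prop}\label{prop:vershik}
Let $X'$ be an independent copy of the rotatable array $X$. Then $\FF^{\bn}$ is standard if and only if $\EE[\rho^k_J(X,X')]\to0$ as $J\to\infty$, for every $k$.
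\end{prop}

\begin{definition}
A \emph{coupled descent} of two random arrays $X,X'$ is a sequence of random pairs $(h_j,h'_j)_{1\le j\le J}$ with the following property. Each of $h_j$ and $h'_j$, taken alone, is Haar distributed on $O(n_j)$ and independent of $\bigl(X,X',(h_i,h_i')_{i>j}\bigr)$. Its \emph{endpoints} are $X_0=h_1\cdots h_JX$ and $X'_0=h'_1\cdots h'_JX'$.
\end{definition}

Whatever the joint law of $(X,X')$, induction on $J$ gives
\begin{equation}\label{eq:descent}
\EE[\rho_J^k(X,X')]=\inf\EE[d_k(X_0,X_0')],
\end{equation}
with the infimum over coupled descents. Nearly optimal couplings can be chosen measurably, by taking them from a countable dense set.

\subsection{An infinitesimal criterion}

\begin{lemma}\label{lem:infinitesimal}
Let $A,B$ be independent copies of a Gaussian system, and put $A_t=A\cos t+B\sin t$. Then
\[
\EE[\rho^k_J(A,B)]\le\frac\pi2\,\limsup_{t\downarrow0}\frac{\EE[\rho_J^k(A,A_{-t})]}{t}.
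\]
\end{lemma}

\begin{proof}
The process $(A_t)_{t\in\RR}$ is stationary, with $A_0=A$ and $A_{\pi/2}=B$. For $t=\pi/(2L)$, the triangle inequality gives $\EE[\rho^k_J(A,B)]\le L\,\EE[\rho^k_J(A,A_{-t})]$. Let $L\to\infty$.
\end{proof}

Here $t$ tends to $0$ while $J$ is fixed. We will therefore need no estimate of the terms of order $t^2$ that is uniform in the dimension.

\section{Gaussian rank and standardness}

\subsection{Rotatable arrays and their Gaussian representation}

The next statement is essentially Kallenberg's representation theorem \cite{Kal88,Kal95}. We need it for countable families and with the diagonal entries included, so we give a proof. It combines Vershik's ergodic method, as used in \cite{OV}, with a decomposition of Gaussian polynomials of the kind found in \cite{HMP,Jon}.

\begin{prop}\label{prop:representation}
An ergodic rotatable array of order at most $r\le\infty$ is a factor of a Gaussian system of order at most $r$.
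\end{prop}

We use Wick products, for which we refer to \cite{Jan}. Let $\xi_1,\xi_2,\dots$ be independent standard Gaussian vectors in $\RR^n$. For $t\in(\RR^n)^{\otimes d}$, define a random tensor $H(t)$ by
\[
H(t)_\alpha=\langle t,\ {:}\xi_{\alpha_1}\otimes\cdots\otimes\xi_{\alpha_d}{:}\,\rangle .
\]
This is the multiple Wiener--It\^o integral of $t\otimes e_\alpha$, where $(e_\alpha)$ is the canonical basis of $\ell^2(\N^d)$. With $S_d$ permuting the legs, we have
\begin{equation}\label{eq:wick}
\EE[H(t)_\alpha H(t')_\beta]=\sum_{\sigma\in S_d}\langle t\otimes e_\alpha,\sigma t'\otimes\sigma e_\beta\rangle,
\qquad \EE[H(t)_\alpha^2]\le d!\,|t|^2 .
\end{equation}

We also use the fourth moment theorem in the following form \cite{NP,PT}. Take a sequence of random vectors whose coordinates are multiple integrals of fixed orders and whose covariances converge. Suppose that, for each coordinate, every contraction of its symmetric kernel with itself along some but not all variables tends to $0$. Then the sequence has a Gaussian limit in law.

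\begin{proof}[Proof of Proposition~\ref{prop:representation}]
By \eqref{eq:haar} and reversed martingale convergence, there is a deterministic array $x$ such that $g_nx\to X$ in law, where $g_n$ is Haar on $O(n)$. For a tensor $x^\nu$ of order $d$, put
\[
Y^{n,\nu}_\alpha=n^{-d/2}x^\nu(\xi_{\alpha_1},\dots,\xi_{\alpha_d}).
\]
The Gram--Schmidt procedure writes $(\xi_1,\dots,\xi_k)/\sqrt n$ as a uniform orthonormal frame times a $k\times k$ matrix that tends to the identity in probability. Hence $Y^n\to X$ in law.

Wick's formula gives $Y^{n,\nu}=\sum_M\delta_M\otimes H(t^{n,\nu}_M)$. Here $M$ runs over the partial matchings of the legs, $\delta_M$ is the product of the Kronecker symbols of the matched pairs, and $t_M^{n,\nu}$ is a normalized partial trace of the $n$-corner of $x^\nu$. A tight sequence of Gaussian polynomials of bounded degree is bounded in $L^2$, by hypercontractivity and the Paley--Zygmund inequality. If the only repetitions in $\alpha$ are the pairs of $M$, then the component of $Y_\alpha^{n,\nu}$ in the chaos of order $d-2|M|$ has norm $|t_M^{n,\nu}|$. So each sequence $(t^{n,\nu}_M)_n$ is bounded.

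Fix a free ultrafilter, and let $\mathcal B_d$ be the Hilbert ultraproduct of the spaces $(\RR^n)^{\otimes d}$. Taking limits of joint laws along the ultrafilter defines random tensors $H(t)$, for $t\in\mathcal B_d$ and $d\ge0$, on one probability space. They are linear in $t$ and satisfy \eqref{eq:wick}. Moreover, $X$ has the law of $\bigl(\sum_M\delta_M\otimes H(t^\nu_M)\bigr)_\nu$.

For $d\ge1$, let $\mathcal P_d\subset\mathcal B_d$ be the orthogonal complement of all products $\sigma(t'\otimes t'')$ with $t'$ and $t''$ of positive orders. Let $t=(t^n)\in\mathcal P_d$, and view $t^n$ as a matrix by splitting its legs into two nonempty groups. Its operator norm tends to $0$ along the ultrafilter, since otherwise its top singular vectors would give a product not orthogonal to $t$. The contractions in the fourth moment theorem are bounded by such norms times $|t^n|$, so they also tend to $0$.

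Thus the tensors $H(t)$, for $t\in\mathcal P_d$ and $d\ge1$, are jointly Gaussian, and different orders are uncorrelated. By \eqref{eq:wick}, their entries have the joint law of
\[
d!^{-1/2}\sum_{\sigma\in S_d}\eta_d(\sigma t\otimes\sigma e_\alpha),
\]
where the $\eta_d$ are independent isonormal processes on $\mathcal P_d\otimes\ell^2(\N^d)$. Expanding in orthonormal bases of the $\mathcal P_d$, we see that any countable family of these tensors with $d\le r$ is a factor of a Gaussian system of order at most $r$.

Finally, the product formula for Wick products writes $H(t'\otimes t'')$ as $H(t')\otimes H(t'')$ minus finitely many terms $\delta_M\otimes H(t''')$, where the contractions $t'''$ have smaller order. This identity passes to the limit. By induction on $d$, every $H(t)$ with $t\in\mathcal B_d$ is obtained from constants, Kronecker symbols and countably many of the preceding Gaussian tensors of order at most $d$. The operations used are linear combinations, tensor products, permutations of legs and $L^2$ limits. All of them commute with $O(\infty)$.
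\end{proof}

\begin{definition}
The \emph{Gaussian rank} of an ergodic rotatable array is the least $r\in\{0,1,\dots,\infty\}$ such that it is a factor of a Gaussian system of order at most $r$.
\end{definition}

The rank is at most the order, and it can be smaller. For instance, a tensor power of a Gaussian matrix has rank at most $2$.

\subsection{Standardness criterion for rotatable arrays}

\begin{thm}\label{thm:main}
Let $X$ be a rotatable array and $\FF$ its filtration.
\begin{enumerate}[1)]
\item The following conditions are equivalent.
\begin{enumerate}[(a)]
\item $\FF$ is standard.
\item $X$ is ergodic and has Gaussian rank at most $2$.
\end{enumerate}
\item If $X$ consists of vectors and matrices, then $\FF$ is standard if and only if it is Kolmogorovian.
\end{enumerate}
\end{thm}

Vershik's lacunary theorem \cite{Ver95,ES} says that every Kolmogorovian filtration becomes standard along a sufficiently sparse sequence of times. The next theorem says how sparse. Put $\Lambda(a)=a\log(e+1/a)$.

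\begin{thm}\label{thm:lacunary}
Let $X$ be an ergodic rotatable array of Gaussian rank $r$, with $1\le r<\infty$. For $j\geq1$, put $a_j=(n_{j+1}-n_j)/n_j^{r-1}$.
\begin{enumerate}[1)]
\item If $\sum_j a_j=\infty$, then $\FF^{\bn}$ is standard.
\item If $\sum_j\Lambda(a_j)<\infty$, then $\FF^{\bn}$ is not standard.
\end{enumerate}
\end{thm}

We do not know whether the logarithm can be removed from 2). It does not affect the critical exponent, which is given in Corollary~\ref{cor:rank}. The proofs use two tools, one for each direction.

\subsubsection{Tool 1: Rotations driven by areas}

Let $A,B$ be independent copies of a Gaussian system with $k$ tensors, of orders $d_1,\dots,d_k\le r$. Fix $1\le m<n$. For $i\le m<l\le n$, let $R_{il}(\tau)$ be the rotation of angle $\tau$ in the coordinate plane $(i,l)$. We orient it so that, for $v_1,\dots,v_d\in\RR^m$,
\[
\frac{d}{d\tau}\Big|_{\tau=0}\bigl(R_{il}(\tau)T\bigr)(v_1,\dots,v_d)=\sum_{p=1}^d v_p(i)\,T(v_1,\dots,v_{p-1},e_l,v_{p+1},\dots,v_d).
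\]
For a possible value $w=(a,b)$ of $(A,B)$, put
\[
\theta_{il}(w)=\sum_{\nu=1}^k\ \sum_{\beta\in([m]\setminus\{i\})^{d_\nu-1}}\bigl(b^\nu_{i\beta}\,a^\nu_{l\beta}-a^\nu_{i\beta}\,b^\nu_{l\beta}\bigr).
\]
Let $\Phi^\tau_{m,n}$ be the composition, in any fixed order, of the $m(n-m)$ maps
\[
w\longmapsto R_{il}\bigl(\tau\,\theta_{il}(w)\bigr)\,w ,
\]
where the rotation acts on both components of $w$. Let $u(w)$ be the first component of $\frac{d}{d\tau}\big|_{\tau=0}\Phi^\tau_{m,n}(w)$. Write $\check B$ for the array that keeps the entries of $B$ whose first index occurs again among the other indices, and has zeros elsewhere.

\begin{lemma}\label{lem:area}
\begin{enumerate}[1)]
\item Fix $w$ and $\tau$. If $h$ is Haar on $O(n)$, then $\Phi^\tau_{m,n}(hw)=h'w$, where $h'$ is a measurable function of $(h,w)$ and is again Haar on $O(n)$.
\item On the $m$-corner, we have
\[
u(A,B)=(n-m)(B-\check B)+N,
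\]
where $N$ has zero conditional mean given the $m$-corner of $(A,B)$. For all vectors $v_p\in\RR^m$ of norm at most $1$,
\[
\EE\bigl[N^\nu(v_1,\dots,v_{d_\nu})^2\bigr]\le 6kr^2(n-m)\,m^{r-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1) As $\beta$ contains neither $i$ nor $l$, the rotation $R_{il}$ turns the planar vectors $(a^\nu_{i\beta},a^\nu_{l\beta})$ and $(b^\nu_{i\beta},b^\nu_{l\beta})$ by the same angle. It therefore preserves their determinant, and hence $\theta_{il}$. So the map $h\mapsto R_{il}(\tau\theta_{il}(hw))h$ acts as a translation on each coset $R_{il}(\RR)h$, and preserves Haar measure. Compose these maps.

2) Write $d=d_\nu$ and $\Theta_{p,l}=\sum_{i\le m}v_p(i)\theta_{il}(A,B)$. Then
\[
u^\nu(v_1,\dots,v_d)=\sum_{l=m+1}^n\ \sum_{p=1}^d\Theta_{p,l}\;A^\nu(v_1,\dots,v_{p-1},e_l,v_{p+1},\dots,v_d).
\]
Condition on the $m$-corner of $(A,B)$. The $n-m$ inner sums become independent, and each is a sum of $d$ products of two centred jointly Gaussian variables. The second factor has variance at most $1$. The first factor is
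\[
\Theta_{p,l}=\sum_{\mu=1}^k\ \sum_{\beta\in[m]^{d_\mu-1}}\Bigl(A^\mu_{l\beta}\sum_{i\notin\beta}v_p(i)B^\mu_{i\beta}-B^\mu_{l\beta}\sum_{i\notin\beta}v_p(i)A^\mu_{i\beta}\Bigr),
\]
so its conditional variance has expectation at most $2km^{r-1}$.

The index $l$ occurs in $\Theta_{p,l}$ only on the first leg. Hence the two factors are conditionally uncorrelated for $p\ge2$. For $p=1$, their conditional covariance is $(B^\nu-\check B^\nu)(v_1,\dots,v_d)$. This gives the conditional mean. The variance bound follows from the inequality $\EE[\xi^2\zeta^2]\le3\,\EE[\xi^2]\,\EE[\zeta^2]$ for centred jointly Gaussian $\xi,\zeta$.
\end{proof}

\subsubsection{Tool 2: Decoupling of the tensors of high order}

For a random $m$-corner $T$ of a tensor of order $d$, put
\[
\|T\|^2=m^{-d}\sum_{\alpha\in[m]^d}\EE[T_\alpha^2].
\]
For a finite family of tensors, $\|\cdot\|$ is the maximum of these norms. We write $\|\cdot\|_2$ for the $L^2$ norm of a real variable. The next lemma says that a descent with too little freedom keeps the high-order tensors of one copy nearly independent of the other copy.

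\begin{lemma}\label{lem:decoupling}
Let $s\ge3$. Let $G=(Z,A)$ be a finite Gaussian system, where $Z$ collects the tensors of order less than $s$ and $A$ the others. Let $G'$ be an independent copy of $G$. For every $\varepsilon>0$ there is $\eta>0$ with the following property.

Suppose that the integers $m_j$ satisfy $m_j\ge2m_{j-1}$ for $j\geq1$, and that
\begin{equation}\label{eq:small}
\frac1{m_0}+\sum_{j\ge1}\Lambda(b_j)\le\eta,\qquad\text{where } b_j=\frac{m_j}{m_{j-1}^{s-1}} .
\end{equation}
Take any coupled descent of $(G,G')$ along $(0,m_1,m_2,\dots)$, and let $(Z_0,A_0)$ and $G_0'$ be the $m_0$-corners of its endpoints. Then, on a larger probability space, there are standard Gaussian $m_0$-corners $A^\sharp$ and $G^\flat$ such that
\[
A^\sharp\text{ is independent of }(Z_0,G^\flat),\qquad \|A^\sharp-A_0\|\le\varepsilon,\qquad\|G^\flat-G'_0\|\le\varepsilon .
\]
\end{lemma}

\begin{proof}
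We may assume $\eta\le1$, so that $b_j\le1$. Let $R$ be the order of $G$. Let $(Z_j,A_j)$ and $G_j'$ be the $m_j$-corners of $h_{j+1}\cdots h_JG$ and $h'_{j+1}\cdots h'_JG'$. Call an entry \emph{diagonal} if two of its indices are equal.

\emph{A modified descent.} Start from $\wt A_J=A_J$ and $\wt G'_J=G_J'$. At step $j$, write $m=m_{j-1}$ and $n=m_j$. Let $\wt A_{j-1}$ be the $m$-corner of $h_j\wt A_j$, with its diagonal entries replaced by new independent $\mathcal N(0,1)$ variables.

The orthonormal $m$-frames lie in the unit ball of $(\RR^n)^m$ for the norm $\max_i|v_i|$. By the usual volume bound, there is a function $q_j\in O(n)$ of $h_j'$ that takes at most $(3/b_j)^{nm}$ values and satisfies
\[
|q_j^{-1}e_i-h_j'^{-1}e_i|\le b_j\qquad(i\le m).
\]
Let $\wt G'_{j-1}$ be the $m$-corner of $q_j\wt G'_j$.

Each of $h_j$ and $h'_j$ is independent of the collection of all the corners of index $j$. By induction, all the $\wt A_j$ and $\wt G'_j$ are standard Gaussian, and $\wt A_{j-1}$ is independent of $h_j$.

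\emph{The error.} Let $T,T'$ be standard Gaussian $n$-corners of order $d$, with any joint law, and let $h$ be an independent Haar element. Haar measure is invariant under permutations of the coordinates, so all non-diagonal entries of $h(T-T')$ have the same second moment. Those in the $m$-corner form a proportion at most $(m/n)^d$ of them. The diagonal entries form a proportion at most $d^2/(2m)$ of the $m$-corner, and each has second moment at most $4$. So the $m$-corner of $h(T-T')$ has squared norm at most $\|T-T'\|^2+2d^2/m$. This remains true if the diagonal entries of $hT$ are resampled.

Replacing $h_j'$ by $q_j$ changes each entry of the $m$-corner of $h_j'\wt G_j'$ by at most $Rb_j$ in $L^2$. Summing over the steps, we get
\begin{equation}\label{eq:error}
\max\bigl(\|\wt A_0-A_0\|,\ \|\wt G_0'-G'_0\|\bigr)\le\sum_{j\ge1}\bigl(2R\,m_{j-1}^{-1/2}+R\,b_j\bigr).
\end{equation}

\emph{The information.} Put $Y_j=(Z_j,\wt G'_j)$, and let $I_j=I(\wt A_j;Y_j)$ be the mutual information. Then $I_J=0$. Since $Y_{j-1}$ is a function of $(Y_j,h_j,q_j)$,
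\begin{align*}
I_{j-1}&\le I(\wt A_{j-1};Y_j,h_j)+nm\log(3/b_j)\\
&=\int_{O(n)}I\bigl((h\wt A_j)_E;Y_j\bigr)\,dh+nm\log(3/b_j),
\end{align*}
where $E$ is the set of non-diagonal entries of the $m$-corner.

We now use a form of Shearer's inequality. If $\xi=(\xi_e)$ has independent coordinates, then the chain rule gives, for every set $E$ of coordinates,
\[
I(\xi_E;Y)\le\sum_{e\in E}I\bigl(\xi_e;Y\mid(\xi_{e'})_{e'<e}\bigr),
\]
with equality when $E$ contains all of them. Apply this to $\xi=h\wt A_j$. The integral above does not change if $E$ is replaced by its image under a uniform permutation of $[n]$. This image contains any given entry with probability at most $(m/n)^s$, because all the orders in $A$ are at least $s$. So the integral is at most $(m/n)^sI_j$. Dividing by $m^s$ and summing over $j$, we obtain
\begin{equation}\label{eq:information}
\frac{I_0}{m_0^s}\le\sum_{j\ge1}b_j\log(3/b_j)\le3\eta .
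\end{equation}

Talagrand's inequality \cite{Tal} states that $W_2(\mu,\gamma)^2\le2D(\mu\,|\,\gamma)$ for the standard Gaussian law $\gamma$, where $W_2$ is the quadratic transport distance and $D$ is relative entropy. Apply it to the conditional law of $\wt A_0$ given $Y_0$. We get a standard Gaussian $A^\sharp$, independent of $Y_0$, with $\|A^\sharp-\wt A_0\|^2\le2I_0/m_0^s$. Take $G^\flat=\wt G_0'$. By \eqref{eq:error} and \eqref{eq:information}, the conclusion holds for small $\eta$.
\end{proof}

The next lemma turns closeness in $\|\cdot\|$ into closeness of individual entries, including the diagonal ones.

\begin{lemma}\label{lem:entries}
Let $T,T'$ be standard Gaussian $m$-corners of order $d$, with any joint law. Let $g$ be an independent Haar element of $O(m)$. For $\alpha\in[k]^d$,
\[
\|(gT-gT')_\alpha\|_2\le\sqrt{d!}\;\|T-T'\|+o(1)\qquad(m\to\infty),
\]
where the term $o(1)$ depends only on $k$, $d$ and $m$.
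\end{lemma}

\begin{proof}
Realize the vectors $v_i=g^{-1}e_i$, $i\le k$, by orthonormalizing independent standard Gaussian vectors $\xi_i\in\RR^m$. Put
\[
v=v_{\alpha_1}\otimes\cdots\otimes v_{\alpha_d},\qquad v^\circ=m^{-d/2}\,{:}\xi_{\alpha_1}\otimes\cdots\otimes\xi_{\alpha_d}{:}\,.
\]
We have $|v_i-\xi_i/\sqrt m|\to0$ in every $L^p$. Each Wick contraction replaces two factors $\xi_i/\sqrt m$ by $\mathrm{Id}/m$, whose Euclidean norm is $m^{-1/2}$. Hence $\EE|v-v^\circ|^2\to0$. Both $\langle T,v-v^\circ\rangle$ and $\langle T',v-v^\circ\rangle$ have second moment $\EE|v-v^\circ|^2$. Finally, $\EE\langle T-T',v^\circ\rangle^2\le d!\,\|T-T'\|^2$ by \eqref{eq:wick}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:lacunary}}

\subsubsection*{The divergent case}

\begin{prop}\label{prop:divergent}
Let $A$ be a Gaussian system of order at most $r$, with $1\le r<\infty$. If $\sum_{j\ge1}(n_{j+1}-n_j)/n_j^{r-1}=\infty$, then its filtration is standard along $\bn$.
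\end{prop}

\begin{proof}
Let $B$ be an independent copy of $A$, and fix $k$. To estimate $\rho^k_J$ we may keep only the first $k$ tensors. Write $a_j$ for the terms of the series. Choose $j_0<J$ with $n_{j_0}\ge k$, and put
\[
S=\sum_{j=j_0}^{J-1}a_j,\qquad c_j=\frac{1}{S\,n_{j-1}^{r-1}}\quad(j_0<j\le J).
\]
Then
\begin{equation}\label{eq:weights}
\sum_jc_j(n_j-n_{j-1})=1,\qquad\sum_jc_j^2(n_j-n_{j-1})\,n_{j-1}^{r-1}=\frac1S .
\end{equation}

Let $h_j\in O(n_j)$, $1\le j\le J$, be independent Haar elements, independent of $(A,B)$. For $t\in\RR$, start from
\[
w_J(t)=(A\cos t-B\sin t,\ A\sin t+B\cos t),
\]
and define
\[
w_{j-1}(t)=\begin{cases}\Phi_{n_{j-1},n_j}^{\,tc_j}\bigl(h_jw_j(t)\bigr)&\text{if }j>j_0,\\[2pt] h_jw_j(t)&\text{if }j\le j_0.\end{cases}
\]
Write $w_j(0)=(A^{(j)},B^{(j)})$. This pair is a Gaussian system, and it is independent of $h_1,\dots,h_j$.

By Lemma~\ref{lem:area}\,1), the first components of $w_0(0)$ and $w_0(t)$ are the endpoints of a coupled descent of $(A,A_{-t})$. Let $D$ be the derivative at $t=0$ of the first component of $w_0(t)$. All the maps used preserve the Euclidean norm of the $n_J$-corner, and their derivatives are bounded by polynomials in this norm for $|t|\le1$. Dominated convergence therefore applies. With \eqref{eq:descent} and Lemma~\ref{lem:infinitesimal}, it gives
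\begin{equation}\label{eq:derivative}
\EE[\rho_J^k(A,B)]\le\frac\pi2\sum_{\nu\le k}\ \sum_{\alpha\in[k]^{d_\nu}}\|D^\nu_\alpha\|_2 .
\end{equation}

For $j>j_0$, put $g_j=h_1\cdots h_{j-1}$. It is Haar on $O(n_{j-1})$, and $g_jB^{(j-1)}=B^{(0)}$. Let $u_j$ and $N_j$ be the arrays of Lemma~\ref{lem:area} for $(m,n)=(n_{j-1},n_j)$, evaluated at $w_{j-1}(0)$. The chain rule gives
\[
D=-B^{(0)}+\sum_jc_j\,g_ju_j .
\]
By Lemma~\ref{lem:area}\,2) and the first identity in \eqref{eq:weights}, the main terms cancel. On the $k$-corner we are left with
\begin{equation}\label{eq:D}
D=\sum_jc_j\,g_jN_j-\sum_jc_j(n_j-n_{j-1})\,g_j\check B^{(j-1)} .
\end{equation}

Fix an entry $(\nu,\alpha)$ of the $k$-corner. For any tensor $T$ we have $(g_jT)_\alpha=T(v_1,\dots,v_d)$, where $v_p=g_j^{-1}e_{\alpha_p}$. Each $v_p$ is uniform on the unit sphere of $\RR^{m}$, with $m=n_{j-1}$, and these vectors are independent of $w_{j-1}(0)$.

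Let $\mathcal K_j$ be the $\sigma$-field generated by $h_1,\dots,h_{j-1}$ and the $n_{j-1}$-corner of $w_{j-1}(0)$. The variable $(g_jN_j)^\nu_\alpha$ has zero mean given $\mathcal K_j$. For $i<j$, the variable $(g_iN_i)^\nu_\alpha$ is $\mathcal K_j$-measurable, since it depends only on $g_i$ and on the $n_i$-corner of $w_{i-1}(0)=h_i\cdots h_{j-1}w_{j-1}(0)$. So the terms of the first sum in \eqref{eq:D} are orthogonal. By Lemma~\ref{lem:area}\,2) and \eqref{eq:weights}, the entry $(\nu,\alpha)$ of this sum has second moment at most $6kr^2/S$.

For the second sum, recall that $\EE\sum_iv_p(i)^4=3/(m+2)$. The Cauchy--Schwarz inequality gives
\[
\EE\Bigl[\bigl((g_j\check B^{(j-1)})^\nu_\alpha\bigr)^2\Bigr]\le\sum_{p=2}^d\EE\sum_{i\le m}v_1(i)^2v_p(i)^2\le\frac{3r}{n_{j_0}} .
\]
The second sum in \eqref{eq:D} is a convex combination of such terms. So \eqref{eq:derivative} yields
\[
\EE[\rho^k_J(A,B)]\le\frac\pi2\,k^{r+1}\Bigl(\sqrt{6kr^2/S}+\sqrt{3r/n_{j_0}}\Bigr).
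\]
Let $J\to\infty$, so that $S\to\infty$, and then let $j_0\to\infty$. Proposition~\ref{prop:vershik} gives standardness.
\end{proof}

\subsubsection*{The convergent case}

\begin{prop}\label{prop:convergent}
Let $s\ge3$, and let $X=f(G)$ be a factor of a Gaussian system. Suppose that $X$ is not measurable with respect to the family $Z$ of tensors of $G$ of order less than $s$. If $\sum_{j\ge1}\Lambda\bigl((n_{j+1}-n_j)/n_j^{s-1}\bigr)<\infty$, then the filtration of $X$ is not standard along $\bn$.
\end{prop}

\begin{proof}
We first thin out the sequence. Let $m_0=n_1$, and let $m_i$ be the first term of $\bn$ that is at least $2m_{i-1}$. Then
\[
b_i=\frac{m_i}{m_{i-1}^{s-1}}\le2^s\sum_{j:\ m_{i-1}\le n_j<m_i}\frac{n_{j+1}-n_j}{n_j^{s-1}} .
\]
Since $\Lambda$ is increasing and subadditive, $\sum_i\Lambda(b_i)<\infty$. By dropping initial terms and renumbering, we can therefore meet \eqref{eq:small} for any $\eta>0$.

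Choose an entry $X_\alpha^\nu$ that is not $Z$-measurable. Put
\[
F(G)=\arctan X^\nu_\alpha,\qquad\kappa=\|F(G)-\EE[F(G)\mid Z]\|_2>0 .
\]
Choose $k$ and a bounded Lipschitz function $\psi$ of $G[k]$ with $\|F(G)-\psi(G)\|_2\le\kappa/10$. Then
\begin{equation}\label{eq:psi}
\|\psi(G)-\EE[\psi(G)\mid Z]\|_2\ge9\kappa/10 .
\end{equation}

By Lemma~\ref{lem:entries}, there is $\varepsilon>0$ such that the following holds for all large $m_0$. If $T,T'$ are standard Gaussian $m_0$-corners of the first $k$ tensors with $\|T-T'\|\le\varepsilon$, and $g$ is an independent Haar element of $O(m_0)$, then
\begin{equation}\label{eq:continuity}
\|\psi(gT)-\psi(gT')\|_2\le\kappa/10 .
\end{equation}
Let $\eta$ be given by Lemma~\ref{lem:decoupling} for these $k$ tensors and this $\varepsilon$. Drop initial terms of $(m_i)$ until \eqref{eq:small} and \eqref{eq:continuity} hold and the indices of $\alpha$ lie in $[m_0]$.

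Suppose that the filtration of $X$ is standard along $\bn$, and hence along $(0,m_1,m_2,\dots)$. Let $G'$ be an independent copy of $G$, and $X'=f(G')$. By Proposition~\ref{prop:vershik} and \eqref{eq:descent}, there are coupled descents of $(X,X')$ for which the $m_0$-corners of $X_0^\nu$ and $X_0'^{\,\nu}$ are arbitrarily close in probability.

Sample the rotations independently of $(G,G')$ given $(X,X')$. They then form a coupled descent of $(G,G')$, whose endpoints satisfy $f(G_0)=X_0$ and $f(G_0')=X_0'$ a.s. With $g$ an independent Haar element of $O(m_0)$, we can thus arrange that $\|F(gG_0)-F(gG_0')\|_2\le\kappa/10$. It follows that
\[
\|\psi(gG_0)-\psi(gG_0')\|_2\le3\kappa/10 .
\]
Take $A^\sharp$ and $G^\flat$ from Lemma~\ref{lem:decoupling}, keeping $g$ independent of everything else. Two applications of \eqref{eq:continuity} give
\[
\|\psi(gZ_0,gA^\sharp)-\psi(gG^\flat)\|_2\le\kappa/2 .
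\]
But $gA^\sharp$ is standard Gaussian and independent of $(g,Z_0,G^\flat)$. Conditioning on this triple shows that the left side is at least $\|\psi(G)-\EE[\psi(G)\mid Z]\|_2$. This contradicts \eqref{eq:psi}.
\end{proof}

\subsubsection*{Conclusion}

Suppose that $X=f(G)$ has Gaussian rank at least $s$. Then $X$ is not measurable with respect to the tensors of order less than $s$, since it would otherwise be a factor of them. Note also that, for every sequence $\bn$,
\[
\sum_{j\ge1}\frac{n_{j+1}-n_j}{n_j}\ge\sum_{j\ge1}\log\frac{n_{j+1}}{n_j}=\infty .
\]
So the hypothesis of Theorem~\ref{thm:lacunary}\,2) forces $r\ge3$. Theorem~\ref{thm:lacunary} now follows from Propositions~\ref{prop:divergent} and~\ref{prop:convergent}, because standardness passes to factors.

For Theorem~\ref{thm:main}, take $n_j=j$. Since $\sum1/j=\infty$, Proposition~\ref{prop:divergent} gives (b)$\Rightarrow$(a). Conversely, if $\FF$ is standard, then $X$ is ergodic, and so is a factor of a Gaussian system by Proposition~\ref{prop:representation}. Since $\sum\Lambda(j^{-2})<\infty$, Proposition~\ref{prop:convergent} with $s=3$ shows that its rank is at most $2$. Assertion 2) holds because the rank is at most the order. \qed

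\begin{cor}\label{cor:rank}
Let $\gamma>1$, $n_1=2$ and $n_{j+1}=\lceil n_j^\gamma\rceil$. An ergodic rotatable array of Gaussian rank $r\le\infty$ is standard along $\bn$ if and only if $\gamma\ge r-1$. Hence $\max(r,2)$ is an isomorphism invariant of its filtration. A standard Gaussian tensor of order $d\ge3$ has rank $d$, and so does its symmetrization.
\end{cor}

\begin{proof}
If $\gamma\ge r-1$, apply Proposition~\ref{prop:divergent}. Otherwise, apply Proposition~\ref{prop:convergent} with an integer $s$ such that $\gamma+1<s\le r$. For the last assertion, Proposition~\ref{prop:convergent} applies with $s=d$, with $Z$ empty and with $\gamma=d-3/2$. The rank is therefore at least $d$.
\end{proof}

\section{Filtrations of the classical matrix ensembles}\label{sec:matrices}

\subsection{Product type}

We recall a theorem of Vershik (\cite{Ver95}; see also \cite{Lau11}). Suppose that each $\FF_{-n+1}$ is generated by $\FF_{-n}$ and a variable independent of $\FF_{-n}$, whose law is either diffuse or uniform on a finite set. If $\FF$ is standard, then it has product type.

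\begin{cor}\label{cor:product}
Let $X$ be an ergodic rotatable family of matrices on which every $O(n)$ acts freely almost surely. Then its filtration has product type, and all such filtrations are isomorphic.
\end{cor}

\begin{proof}
A Borel transversal of the $O(n)$-orbits writes $X=g\bar X$, where $\bar X$ generates $\FF_{-n}$ and $g$ is an independent Haar element. Then $\FF_{-n+1}$ is generated by $\FF_{-n}$ and the coset $O(n-1)g$, which is uniform on the sphere $S^{n-1}$. By Theorem~\ref{thm:main} and Vershik's theorem, $\FF$ is generated by independent variables. The last one is a fair sign and the others are diffuse, which determines $\FF$ up to isomorphism.
\end{proof}

For example, let $X$ consist of $p$ independent infinite GOE matrices, with $1\le p\le\infty$. The action is free, because the vectors $(X^1_{il})_{i\le n}$, $l>n$, span $\RR^n$. So there is an isomorphism of measure spaces from $p$ GOE matrices to a single one that, for all $n$ at once, carries the partition into simultaneous $O(n)$-conjugacy classes to the partition into $O(n)$-conjugacy classes.

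\subsection{Unitary ensembles and the Gelfand--Tsetlin filtration}

Let $U(\infty)$ act on complex vectors by $\xi\mapsto g\xi$ and on complex matrices by $M\mapsto gMg^*$.

\begin{prop}\label{prop:unitary}
Let $A$ be a countable family of complex vectors and matrices whose real and imaginary parts form a Gaussian system. Then the filtration of $U(n)$-invariant events of $A$ is standard. The same holds for every $U(\infty)$-equivariant function of $A$, and in particular for any family of independent GUE matrices.
\end{prop}

\begin{proof}
Regard $A$ as a real Gaussian system, with each real part listed next to its imaginary part, and take $k$ even. The action of $U(n)$ is linear, is isometric on corners, and extends that of $O(n)$. Section~\ref{sec:criteria} therefore holds with $U(n)$ in place of $O(n)$. So does Lemma~\ref{lem:area}\,1), with the same maps $\Phi$, since the rotations $R_{il}$ lie in $U(n)$.

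Run the proof of Proposition~\ref{prop:divergent} with $r=2$, $n_j=j$ and $h_j$ Haar on $U(j)$. Formula \eqref{eq:D} and the orthogonality argument are unchanged. A real entry of $g_jT$ is now a signed sum of at most four values of the real tensors of $T$. Their arguments are real or imaginary parts of vectors $v$ that are uniform on the unit sphere of $\mathbb C^m$. These arguments have norm at most $1$, and $\EE\sum_i|v(i)|^4=2/(m+1)$. So the final bound of that proof holds after multiplication by $4$.
\end{proof}

By \cite{Pic,OV}, every ergodic unitarily invariant Hermitian matrix has the law of
\[
\gamma_1\,\mathrm{Id}+\gamma_2M+\sum_ix_i(\xi_i\xi_i^*-\mathrm{Id}),\qquad\sum_ix_i^2<\infty ,
\]
with real parameters, a GUE matrix $M$ and independent standard complex Gaussian vectors $\xi_i$. Proposition~\ref{prop:unitary} applies to it. The spectra of its corners form a Markov chain with respect to its filtration, so they generate an immersed filtration. This chain is the walk on the continuous Gelfand--Tsetlin graph \cite{VP}.

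\begin{cor}
For every ergodic unitarily invariant Hermitian matrix, the spectra of the corners generate a standard filtration.
\end{cor}

\section{The adic filtration of bilinear forms over \texorpdfstringsafe}\label{sec:finite}

Our coupling uses arbitrarily small rotations, and the corresponding statement over a finite field is false. Consider the Bratteli graph whose vertices at level $n$ are the isometry classes of $15$-tuples of bilinear forms on $\mathbb F_2^n$. Each hyperplane gives one edge, which leads to the class of the restricted tuple. The number $15$ is chosen for convenience.

Let $V_n$ be the class of the $n$-corner of $15$ infinite matrices with independent uniform entries in $\mathbb F_2$. Given $(V_i)_{i\geq n}$, the vertex $V_{n-1}$ is obtained by restriction to a uniform hyperplane. This defines a central measure. It is ergodic, by the Hewitt--Savage argument applied to permutations of the basis.

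\begin{prop}
The adic filtration of this central measure is not standard.
\end{prop}

The proof reconstructs a tuple from three of its restrictions, as Bollob\'as \cite{Bol} did for random graphs. It then shows that distinct states rarely merge, as in an example of Tsirelson studied in \cite{CL}.

\begin{proof}
Call a tuple on $\mathbb F_2^n$ \emph{rigid} if, for each subspace $U$ of codimension $2$, the inclusion $\iota$ is the only linear injection $\varphi:U\to\mathbb F_2^n$ that preserves all the forms.

\emph{Most tuples are rigid.} Fix $U$ and an injection $\varphi$ such that $\varphi-\iota$ has rank $\ell\ge1$. Let $U_1\subset U$ be maximal with $U_1\cap\varphi U_1=0$. Its dimension $u$ is at least $1$. Put $L=U_1+\varphi U_1$. By maximality, $U$ is covered by the three subspaces $U\cap L$, $\varphi^{-1}L$ and $(\varphi-\iota)^{-1}L$. Each has codimension at least $\ell-2u$ in $U$, and one of them must have codimension at most $1$. So $\ell\le2u+1\le3u$.

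The map $\varphi\otimes\varphi-\iota\otimes\iota$ is injective on $U_1\otimes U$. Hence $\varphi$ preserves a uniform tuple with probability at most $2^{-15u(n-2)}\le2^{-5\ell(n-2)}$. There are at most $2^{2n+2\ell n}$ pairs $(U,\varphi)$ with a given $\ell$. For $n\ge11$, it follows that
\[
\PP(V_n\text{ is not rigid})\le\sum_{\ell\ge1}2^{-\ell(n-10)}\le2^{11-n}.
\]

\emph{Reconstruction.} The $2^n-1$ restrictions of a rigid tuple $x$ to hyperplanes are pairwise non-isometric. Suppose that four of their classes also occur among the restrictions of a tuple $x'$. Among the four corresponding hyperplanes of $x'$, three have independent equations. In a suitable basis they are the first three coordinate hyperplanes.

By rigidity, their isometric embeddings into $x$ agree on the pairwise intersections. They therefore extend to one linear map. This map preserves the forms, because any two basis vectors lie in one of the three hyperplanes. It is onto, because its image contains two different hyperplanes. So $x'$ is isometric to $x$.

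\emph{Non-standardness.} We have shown that, from distinct vertices $v,v'$ of level $n$ with $v$ rigid, any coupling of the next step merges with probability at most $3/(2^n-1)$. Let $\rho_n$ be the iterated Kantorovich pseudometrics of the walk $(V_n)$, started from the discrete metric at level $m=20$. By induction on $n$, for $v\ne v'$,
\[
\rho_n(v,v')\ge1-\sum_{m<i\le n}\Bigl(\PP(V_i\text{ is not rigid}\mid V_n=v)+\frac3{2^i-1}\Bigr).
\]
For an independent copy $V_n'$, we have $\PP(V_n=V_n')\le2^{-14n^2}$. So $\EE[\rho_n(V_n,V_n')]\ge1/2$ for all $n\geq m$. By Vershik's criterion \cite[Section~2.2]{JLR}, the filtration of the walk is not standard. It is immersed in the adic filtration, which is therefore not standard either.
\end{proof}

\end{document}
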